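\documentclass[11pt]{amsart}
\usepackage[twoside,left=3.66cm,right=3.66cm,bottom=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\sO}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}

\begin{document}

\title[Integral motives of Enriques surfaces]
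{The integral Chow motives of Enriques surfaces have maximal variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex Enriques surface is defined over an algebraically closed subfield of $\C$ as soon as its integral Chow motive is. Hence every Enriques surface is determined by its integral motive up to countably many possibilities, although its Hodge structure and its rational motive have no moduli. It also follows that the product of any given Enriques surface with all but countably many others violates the integral Hodge conjecture. The statement on motives extends to Godeaux and Campedelli surfaces covered by smooth complete intersections, and to free quotients of even-dimensional Calabi--Yau manifolds.
\end{abstract}
\maketitle
\thispagestyle{empty}

\section*{Introduction}

Complex Enriques surfaces depend on ten parameters, none of which is visible in their cohomology. By a theorem of Bloch, Kas and Lieberman \cite{BKL}, they also all have the same Chow motive with rational coefficients. With integral coefficients, Gorchinskiy and Orlov \cite{GO} showed that the motive of an Enriques surface $S$ decomposes as
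$$\fh(S)=\mathbf 1\oplus\bL^{\oplus 10}\oplus\bL^{\otimes 2}\oplus\ft(S),$$
where $\bL$ is the Lefschetz motive and $\ft(S)$ is a nonzero torsion motive.

Such torsion motives have been studied by Kahn \cite{Kahn} and Vishik \cite{Vishik}, but little is known about the way in which they depend on $S$. Huryn and Newman \cite[Introduction]{HN} ask when $\ft(S)$ and $\ft(S')$ are isomorphic, and what the group $\Hom(\ft(S),\ft(S'))$ is. Both questions concern the algebraicity of torsion classes in $H^4(S\times S',\Z)$.

The first products $S\times S'$ on which some of these classes are not algebraic are due to Diaz \cite{Diaz}, and his argument shows that $\ft(S)$ is not constant. The most precise results are those of \cite[\S 1]{HN}, on the two-dimensional family of Enriques surfaces of Lieberman type, which are built from two elliptic curves. In this family, $\ft(S)$ is invariant under isogenies of odd degree, and many pairs of motives can be distinguished by the reduction types of the curves. This leaves open how much of $S$ is remembered by its motive, and in particular whether $\ft(S)$ is constant along some positive-dimensional subvarieties of the moduli space. We prove that there are no such subvarieties:

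\begin{thm}
\label{main}
Let $S$ be an Enriques surface over $\C$, let $\alpha\in H^1(S,\Z/2)$ be the class of its $\mathrm{K3}$ cover, and let $k\subset\C$ be an algebraically closed subfield. The following assertions are equivalent.
\begin{enumerate}[(i)]
\item The surface $S$ is defined over $k$.
\item The integral Chow motive $\fh(S)$ is a direct summand of $\fh(Y)$, for some smooth projective complex variety $Y$ defined over $k$.
\item There exist a smooth projective complex variety $Y$ defined over $k$, a class $\eta\in H^1(Y,\Z/2)$ and a cycle $Z\in\CH_2(S\times Y)$ such that $Z^*\eta=\alpha$.
\end{enumerate}
\end{thm}

Here a complex variety is \emph{defined over $k$} if it is isomorphic to the base change of a variety over $k$. No genericity assumption is made on $S$.

\begin{cor}
\label{torelli}
For every complex Enriques surface $S'$, there are at most countably many isomorphism classes of Enriques surfaces $S$ such that $\fh(S)\simeq\fh(S')$, or such that $\ft(S)\simeq\ft(S')$.
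\end{cor}

Countability cannot be improved to finiteness: the isogenies of \cite[\S 1]{HN} yield infinitely many pairwise non-isomorphic Enriques surfaces with the same motive.

\begin{cor}
\label{products}
Let $S$ and $S'$ be complex Enriques surfaces. Assume that $S'$ is defined over an algebraically closed subfield of $\C$ over which $S$ is not.
\begin{enumerate}[(i)]
\item The integral Hodge conjecture for codimension $2$ cycles fails on $S\times S'$.
\item If, in addition, $S$ is defined over an algebraically closed subfield of $\C$ over which $S'$ is not, then $\CH^2(S\times S')$ is generated by exterior products of cycles, its image in $H^4(S\times S',\Z)$ has index $4$, and $\Hom(\ft(S),\ft(S'))=\Z/2$.
\end{enumerate}
\end{cor}

For any fixed $S'$, assertion (i) applies to all but countably many $S$. Our method says nothing about two surfaces that have the same algebraically closed fields of definition. In particular, we do not describe the countable sets in Corollary \ref{torelli}, and we do not decide whether the integral Hodge conjecture can fail on a square $S\times S$, which is also asked in \cite{HN}.

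Theorem \ref{main} is a special case of a result valid in any dimension.

\begin{thm}
\label{general}
Let $X$ be a smooth projective complex variety, let $G$ be a finite abelian group, and let $\pi:\widetilde X\to X$ be a connected \'etale $G$-cover, of class $\alpha\in H^1(X,G)$. Assume that:
\begin{enumerate}[(a)]
\item $H^0(X,\Omega^p_X)=0$ for all $p>0$;
\item $H^0(\widetilde X,\Omega^p_{\widetilde X})=0$ for all odd $p$;
\item pullback and contraction define an injective map
$$H^1(X,T_X)\to\bigoplus_{p>0}\Hom\big(H^0(\widetilde X,\Omega^p_{\widetilde X}),H^1(\widetilde X,\Omega^{p-1}_{\widetilde X})\big).$$
\end{enumerate}
Let $Y$ be a smooth projective complex variety defined over an algebraically closed subfield $k\subset\C$. If $\alpha=Z^*\eta$ for some $\eta\in H^1(Y,G)$ and some $Z\in\CH_{\dim X}(X\times Y)$, then $X$ is defined over $k$. In particular, this conclusion holds if $\fh(X)$ is a direct summand of $\fh(Y)$.
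\end{thm}

\vspace{1em}

The proof has two steps, which we describe for Enriques surfaces. If $S$ is not defined over $k$, then it moves in a non-isotrivial family over a curve while $Y$ and $\eta$ stay fixed. In Section \ref{secext}, we use the cycle $Z$ to extend the $\mathrm{K3}$ cover of $S$ to an \'etale cover of a smooth projective model of this family, singular fibers included. In Section \ref{sechodge}, we compare the holomorphic Euler characteristics of these two threefolds, and find that the Hodge bundle of the family of $\mathrm{K3}$ surfaces has degree zero. Its periods are therefore constant, which contradicts the local Torelli theorem. The theorems are proved in Section \ref{secfields}, and Corollary \ref{products} in Section \ref{secproducts}.

The first step is an argument of Benoist and Ottem \cite[\S 2]{BO}. It is related to a specialization method of Gabber \cite[Appendice]{CTGabber}, on which \cite{CT,Diaz,HN} rely. These works use explicit degenerations in which the cover is seen to ramify. We need ramification along an arbitrary curve in the moduli space, and the second step provides it without any analysis of the singular fibers. For smooth families of Enriques surfaces, the corresponding fact follows from Borcherds' theorem that their moduli space is quasi-affine \cite{Borcherds}, and the idea of approaching that theorem through the Riemann--Roch formula is due to Pappas \cite{Pappas}.

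\section{\'Etale covers induced by a correspondence}
\label{secext}

Varieties are irreducible, and cohomology is Betti cohomology. We fix a finite abelian group $G$, and identify $H^1(X,G)$ with the group of isomorphism classes of \'etale $G$-covers of a complex variety $X$.

Let $X$ be a smooth complex variety, and let $Y$ be a smooth projective complex variety of dimension $m$. A cycle $Z\in\CH^m(X\times Y)$ induces a map
$$Z^*:H^1(Y,G)\to H^1(X,G),\qquad \eta\mapsto p_{1*}(\cl(Z)\smile p_2^*\eta).$$
If $\varphi:X'\to X$ is a morphism of smooth varieties, then
\begin{equation}
\label{basechange}
\varphi^*(Z^*\eta)=\big((\varphi,\Id)^*Z\big)^*\eta,
\end{equation}
because the cycle class map and integration along $Y$ commute with pullback.

We call a morphism $f:\sX\to B$ \emph{semistable} if $\sX$ is a smooth projective variety, $B$ is a smooth projective curve, and the fibers of $f$ are connected reduced divisors with simple normal crossings.

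\begin{prop}
\label{extension}
Let $\sX\to U$ be a smooth projective morphism with connected fibers to a smooth complex curve, and let $u\in U$. Let $\sZ\in\CH^m(\sX\times Y)$, with restriction $\sZ_u$ to $\sX_u\times Y$, and let $\eta\in H^1(Y,G)$. Then there exist:
\begin{enumerate}[(i)]
\item a finite morphism $\mu:U'\to U$ of smooth curves, and a point $b\in\mu^{-1}(u)$ at which $\mu$ is \'etale;
\item a semistable morphism $f:\sX'\to B$ to the smooth compactification of $U'$, whose restriction over $U'$ is $\sX\times_UU'\to U'$;
\item an \'etale $G$-cover of $\sX'$ whose restriction to $\sX'_b=\sX_u$ has class $\sZ_u^*\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline U$ be the smooth compactification of $U$. If $\overline U=U$, we let $\mu$ be the identity. Otherwise, choose a rational function on $\overline U$ that is invertible at $u$ and has a simple zero at each point of $\overline U\setminus U$. Let $B\to\overline U$ be the cover obtained by extracting an $N$-th root of this function. It is \'etale over $u$, and has ramification index $N$ over $\overline U\setminus U$. For suitable $N$, the semistable reduction theorem \cite[Chapter II]{KKMS} provides $f$ as in (ii).

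The restriction map $\CH^m(\sX'\times Y)\to\CH^m(f^{-1}(U')\times Y)$ is onto. Hence the pullback of $\sZ$ to $f^{-1}(U')\times Y$ extends to a cycle $\sZ'\in\CH^m(\sX'\times Y)$. The class $\sZ'^*\eta\in H^1(\sX',G)$ defines an \'etale $G$-cover of $\sX'$. By (\ref{basechange}), it restricts to $\sZ_u^*\eta$ on the fiber $\sX'_b$.
\end{proof}

\section{The degrees of the Hodge bundles}
\label{sechodge}

Let $f:\sX\to B$ be semistable. If the fiber $\sX_b$ is smooth, we let $\kappa_b\in H^1(\sX_b,T_{\sX_b})$ be the Kodaira--Spencer class of a nonzero tangent vector to $B$ at $b$.

By Steenbrink \cite{Steenbrink1,Steenbrink2}, the sheaf $R^pf_*\sO_{\sX}$ is locally free. It is the graded piece $\mathrm{Gr}^0_F$ of the canonical extension of the variation of Hodge structure on the degree $p$ cohomology of the smooth fibers, whose local monodromies are unipotent. A polarization identifies its dual with the canonical extension of the Hodge bundle with fibers $H^0(\sX_b,\Omega^p_{\sX_b})$. We denote the degree of this extended Hodge bundle by
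$$d_p(f)=-\deg R^pf_*\sO_{\sX}.$$
We will use the following positivity theorem of Griffiths \cite{Griffiths}, in the form that allows singular fibers (see \cite{Peters}).

\begin{thm}
\label{positivity}
One has $d_p(f)\geq 0$. If $d_p(f)=0$, then contraction with $\kappa_b$ induces the zero map $H^0(\sX_b,\Omega^p_{\sX_b})\to H^1(\sX_b,\Omega^{p-1}_{\sX_b})$ for every smooth fiber $\sX_b$.
\end{thm}

Indeed, as the local monodromies are unipotent, $d_p(f)$ is the integral of the Chern form of the Hodge metric over the locus where $f$ is smooth. By Griffiths' curvature formula, this form is a positive multiple of the squared norm of the contraction map.

\begin{prop}
\label{flat}
Let $f:\sX\to B$ be semistable, let $X=\sX_b$ be a smooth fiber, and let $\pi:\widetilde{\sX}\to\sX$ be a finite \'etale cover such that $\widetilde X=\pi^{-1}(X)$ is connected. Assume that $H^0(X,\Omega^p_X)=0$ for all $p>0$, and that $H^0(\widetilde X,\Omega^p_{\widetilde X})=0$ for all odd $p$. Then, for all $p>0$, contraction with $\pi^*\kappa_b$ induces the zero map
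$$H^0(\widetilde X,\Omega^p_{\widetilde X})\to H^1(\widetilde X,\Omega^{p-1}_{\widetilde X}).$$
\end{prop}

\begin{proof}
Set $g=f\circ\pi$. Its fibers are reduced divisors with simple normal crossings, because $\pi$ is \'etale. Since the smooth fiber $\widetilde X$ is connected, so are $\widetilde{\sX}$ and all the fibers of $g$, by Stein factorization. Thus $g$ is semistable. Its Kodaira--Spencer class at $b$ is $\pi^*\kappa_b$.

The Leray spectral sequence of $f$ and the Riemann--Roch theorem on $B$ give
\begin{equation}
\label{RRf}
\chi(\sX,\sO_{\sX})-\chi(X,\sO_X)\chi(B,\sO_B)=-\sum_{p\geq 0}(-1)^pd_p(f).
\end{equation}
In the same way,
\begin{equation}
\label{RRg}
\chi(\widetilde{\sX},\sO_{\widetilde{\sX}})-\chi(\widetilde X,\sO_{\widetilde X})\chi(B,\sO_B)=-\sum_{p\geq 0}(-1)^pd_p(g).
\end{equation}
Both $\sX$ and $X$ are smooth and projective. By the Hirzebruch--Riemann--Roch theorem, their holomorphic Euler characteristics are multiplied by $\deg(\pi)$ in the \'etale covers $\widetilde{\sX}$ and $\widetilde X$. Hence the left-hand side of (\ref{RRg}) is $\deg(\pi)$ times that of~(\ref{RRf}).

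One has $f_*\sO_{\sX}=\sO_B$. For $p>0$, the locally free sheaf $R^pf_*\sO_{\sX}$ has rank zero, by Hodge symmetry and our assumption on $X$. So (\ref{RRf}) vanishes, and therefore so does (\ref{RRg}). Similarly, our assumption on $\widetilde X$ shows that $R^pg_*\sO_{\widetilde{\sX}}=0$ for odd $p$. We are left with
$$\sum_{p\text{ even}}d_p(g)=0.$$
By Theorem \ref{positivity}, all the terms of this sum are nonnegative. Thus $d_p(g)=0$ for every $p$, and the second assertion of Theorem \ref{positivity}, applied to $g$, concludes the proof.
\end{proof}

\section{Fields of definition}
\label{secfields}

We now combine the two previous sections.

\begin{proof}[Proof of Theorem \ref{general}]
Write $Y=Y_0\times_k\C$ and $m=\dim Y$. The variety $X$ and the cycle $Z$ are defined over a finitely generated $k$-subalgebra $A\subset\C$. After localizing $A$, we may assume that $T=\Spec A$ is smooth over $k$, and that there are a smooth projective morphism $h:\sX\to T$ with geometrically connected fibers and a cycle $\sZ\in\CH^m(\sX\times_kY_0)$ such that $\sX_t=X$ and $\sZ_t=Z$. Here $t\in T(\C)$ is the point given by the inclusion $A\subset\C$. It lies over the generic point of $T$.

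We claim that the Kodaira--Spencer map of $h_{\C}$ vanishes at $t$. Let $v$ be a nonzero tangent vector to $T_{\C}$ at $t$, with Kodaira--Spencer class $\kappa(v)\in H^1(X,T_X)$. Choose a smooth locally closed curve $U\subset T_{\C}$ passing through $t$ and tangent to $v$. We apply Proposition \ref{extension} to the restrictions of $\sX_{\C}$ and $\sZ_{\C}$ over $U$, with $u=t$. We obtain a semistable morphism $f:\sX'\to B$, a point $b\in B$ with $\sX'_b=X$, and an \'etale $G$-cover of $\sX'$. The restriction of this cover to $X$ has class $Z^*\eta=\alpha$, so it is isomorphic to $\widetilde X$. As $\mu$ is \'etale at $b$, we may normalize $\kappa_b$ so that $\kappa_b=\kappa(v)$. By (a), (b) and Proposition \ref{flat}, the class $\kappa(v)$ lies in the kernel of the map in (c). Hence $\kappa(v)=0$, which proves the claim.

By flat base change, the Kodaira--Spencer map of $h$ vanishes at the generic point of $T$. After localizing $A$ again, the exact sequence
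$$0\to T_{\sX/T}\to T_{\sX/k}\to h^*T_{T/k}\to 0$$
therefore splits. Local holomorphic vector fields on $T(\C)$ then lift to $\sX(\C)$. Since $h$ is proper, the flows of these lifts identify all the fibers of $h_{\C}$ near any given point. As $T(\C)$ is connected, all the fibers of $h_{\C}$ are biholomorphic, hence isomorphic as projective varieties. Since $k$ is algebraically closed, there exists $t_0\in T(k)$, and $X\simeq\sX_{t_0}\times_k\C$.

Finally, suppose that $\fh(X)$ is a direct summand of $\fh(Y)$. Then the diagonal of $X$ is the composition of a cycle $Z\in\CH^m(X\times Y)$ and of a correspondence in the other direction. It follows that $Z^*:H^1(Y,G)\to H^1(X,G)$ is surjective, so that $\alpha$ belongs to its image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
To see that (i) implies (ii), take $Y=S$. That (ii) implies (iii) was shown at the end of the previous proof. To deduce (i) from (iii), we check the hypotheses of Theorem \ref{general} for the $\mathrm{K3}$ cover $\pi:\widetilde S\to S$. Conditions (a) and (b) hold because $p_g(S)=q(S)=q(\widetilde S)=0$. The pullback $H^1(S,T_S)\to H^1(\widetilde S,T_{\widetilde S})$ is injective, and contraction with a nowhere vanishing $2$-form is an isomorphism $T_{\widetilde S}\simeq\Omega^1_{\widetilde S}$. This proves (c).
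\end{proof}

\begin{proof}[Proof of Corollary \ref{torelli}]
The surface $S'$ is defined over a countable algebraically closed subfield $k\subset\C$. If $\ft(S)\simeq\ft(S')$, then $\fh(S)\simeq\fh(S')$. If $\fh(S)\simeq\fh(S')$, then $S$ is defined over $k$ by Theorem \ref{main}. There are only countably many projective surfaces over $k$.
\end{proof}

Other infinitesimal Torelli theorems give further applications. By a Calabi--Yau manifold, we mean a smooth projective variety of dimension $n>0$ with trivial canonical bundle and no nonzero holomorphic $p$-form for $0<p<n$.

\begin{cor}
\label{others}
Let $X$ be one of the following complex varieties:
\begin{enumerate}[(i)]
\item a surface with $p_g=0$ which is the quotient of a smooth complete intersection in projective space by a free action of a nontrivial finite abelian group;
\item the quotient of an even-dimensional Calabi--Yau manifold by a fixed point free involution.
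\end{enumerate}
If $\fh(X)$ is a direct summand of the motive of a smooth projective variety defined over an algebraically closed subfield $k\subset\C$, then $X$ is defined over $k$. In particular, at most countably many such varieties have a given integral Chow motive.
\end{cor}

\begin{proof}
Let $\widetilde X$ be the given cover of $X$. In case (i), one has $q(\widetilde X)=0$, which yields conditions (a) and (b) of Theorem \ref{general}. Moreover, $\chi(\widetilde X,\sO_{\widetilde X})>1$, so that $p_g(\widetilde X)>0$. For a smooth complete intersection surface with $p_g>0$, the map
$$H^1(\widetilde X,T_{\widetilde X})\to\Hom\big(H^0(\widetilde X,\Omega^2_{\widetilde X}),H^1(\widetilde X,\Omega^1_{\widetilde X})\big)$$
is injective (see \cite{Flenner}), and (c) follows.

In case (ii), condition (b) is clear. As $\chi(X,\sO_X)=1$, the volume form of $\widetilde X$ does not descend to $X$, which proves (a). Contraction with this form is an isomorphism $T_{\widetilde X}\simeq\Omega^{n-1}_{\widetilde X}$, which proves (c). The last assertion is proved like Corollary \ref{torelli}.
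\end{proof}

Case (i) includes the Godeaux surfaces that are quotients of smooth quintics by $\Z/5$, and the Campedelli surfaces that are quotients of smooth intersections of four quadrics by $(\Z/2)^3$.

\begin{rem}
Only the class of $Z$ modulo $2$ matters in Theorem \ref{main} (iii). Consequently, Theorem \ref{main} and Corollary \ref{torelli} also hold for Chow motives with $\Z/2$ coefficients.
\end{rem}

\begin{rem}
Condition (c) cannot be omitted from Theorem \ref{general}: the blow-up of the plane in $r\geq 5$ general points has moduli, but its motive depends only on $r$.
\end{rem}

\section{Products of two Enriques surfaces}
\label{secproducts}

Let $S$ and $S'$ be complex Enriques surfaces, and let $\alpha$ and $\alpha'$ be the generators of $H^1(S,\Z/2)$ and $H^1(S',\Z/2)$. Every class $\gamma\in H^4(S\times S',\Z)$ is a Hodge class, since the rational cohomology of both factors is algebraic. We define $\varepsilon(\gamma)$ and $\varepsilon'(\gamma)$ in $\Z/2$ by
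$$p_{1*}(\gamma\smile p_2^*\alpha')=\varepsilon(\gamma)\,\alpha,\qquad p_{2*}(\gamma\smile p_1^*\alpha)=\varepsilon'(\gamma)\,\alpha'.$$
Let $D\subset H^4(S\times S',\Z)$ be the subgroup generated by the classes of exterior products of algebraic cycles on $S$ and $S'$. The following computation is well known (compare \cite{HN}).

\begin{prop}
\label{kunneth}
The map $(\varepsilon,\varepsilon')$ induces an isomorphism
$$H^4(S\times S',\Z)/D\xrightarrow{\sim}(\Z/2)^2.$$
\end{prop}

\begin{proof}
One has $H^1(S,\Z)=0$, $H^2(S,\Z)=\Z^{10}\oplus\Z/2$ and $H^3(S,\Z)=\Z/2$, and the cohomology of $S$ in even degrees is algebraic. The same holds for $S'$. The K\"unneth formula thus shows that $D=\bigoplus_iH^i(S,\Z)\otimes H^{4-i}(S',\Z)$, and that the quotient by $D$ is
$$\Tor\big(H^2(S,\Z),H^3(S',\Z)\big)\oplus\Tor\big(H^3(S,\Z),H^2(S',\Z)\big),$$
a group of order $4$. For degree reasons, $\varepsilon$ and $\varepsilon'$ vanish on $D$. It remains to see that $(\varepsilon,\varepsilon')$ is surjective.

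The generator of $H^3(S',\Z)$ is the integral Bockstein of a class $a'\in H^2(S',\Z/2)$. Its reduction $\Sq^1a'$ modulo $2$ is nonzero, so that $\alpha'\smile\Sq^1a'\neq 0$ by Poincar\'e duality. Let $\gamma\in H^4(S\times S',\Z)$ be the integral Bockstein of $\alpha\times a'$. It reduces modulo $2$ to $\alpha^2\times a'+\alpha\times\Sq^1a'$. Hence $(\varepsilon,\varepsilon')(\gamma)=(1,0)$. Exchanging $S$ and $S'$ produces a class with image $(0,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
Let $k$ be an algebraically closed subfield of $\C$ over which $S'$ is defined and $S$ is not. Theorem \ref{main}, applied with $Y=S'$, shows that $Z^*\alpha'\neq\alpha$ for all $Z\in\CH^2(S\times S')$. In other words, $\varepsilon$ vanishes on algebraic classes. As $\varepsilon$ is nonzero by Proposition \ref{kunneth}, this proves (i).

Under the hypothesis of (ii), the map $\varepsilon'$ also vanishes on algebraic classes. By Proposition \ref{kunneth}, the group of algebraic classes is equal to $D$, and has index $4$.

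By \cite{BKL}, one has $\CH_0(S)=\CH_0(S')=\Z$, and hence $\CH_0(S\times S')=\Z$. On a smooth projective complex variety with $\CH_0=\Z$, the Abel--Jacobi map identifies the group of homologically trivial cycles of codimension $2$ with the intermediate Jacobian \cite[Theorem 1]{BS}. Since $H^3(S\times S',\Q)=0$, the cycle class map is injective on $\CH^2(S\times S')$. This group is therefore generated by exterior products.

The group $\Hom(\ft(S),\ft(S'))$ is obtained from $\CH^2(S\times S')$ by composing with the projectors that define $\ft(S)$ and $\ft(S')$. The first of these projectors, as well as its transpose, acts on $\CH^*(S)$ with image the torsion subgroup, which is generated by the canonical class $K_S$. The same holds for $S'$. It follows that $\Hom(\ft(S),\ft(S'))$ is generated by $K_S\times K_{S'}$. This cycle has order $2$, because its class in $H^2(S,\Z)\otimes H^2(S',\Z)$ is nonzero.
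\end{proof}

\end{document}
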